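\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem*{ES}{Theorem}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\def\tr{\operatorname{Tr}}\def\stab{\operatorname{Stab}}
\def\sgn{\operatorname{sgn}}\def\re{\operatorname{Re}}
\def\Symb{\mathrm{Symb}}
\def\PP{\mathbb{P}}\def\Q{\mathbb{Q}}\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}\def\C{\mathbb{C}}
\def\le{\leqslant}\def\ge{\geqslant}
\def\SL{\mathrm{SL}}\def\GL{\mathrm{GL}}
\def\HH{\mathcal{H}}\def\M{\mathcal{M}}\def\B{\mathcal{B}}\def\cc{\mathcal{C}}
\def\e{\varepsilon}\def\DD{\Delta}\def\G{\Gamma}\def\Sg{\Sigma}\def\sg{\sigma}
\def\g{\gamma}\def\om{\omega}\def\vp{\varphi}\def\ca{\mathfrak{a}}
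\def\wc{\widetilde{\chi}}\def\one{\mathbf{1}}\def\D{\mathsf{D}}
\newcommand{\ov}[1]{\overline{#1}}
\def\sm#1#2#3#4{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[A short proof of the trace formula]{A short proof of the trace formula for\\
Hecke operators on congruence subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Popa gave a formula for the trace of a double coset operator on cusp forms for a
finite index subgroup of $\SL_2(\Z)$, and deduced class number formulas for Hecke
and Atkin--Lehner operators of arbitrary index on $\G_0(N)$. We prove these
formulas directly from the Eichler--Shimura isomorphism. The trace on modular
symbols is expressed through the sign of $\re(M\rho)$, where $\rho=e^{\pi i/3}$,
and each conjugacy class is evaluated by replacing $M\rho$ with a fixed point
of~$M$. Neither the Hecke element of Popa and Zagier nor Eisenstein series are used.
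\end{abstract}

\maketitle

\section{Introduction}

In \cite[Theorem 2]{P2}, Popa computed the trace of a double coset operator on
$S_k(\G,\chi)$, for $k\ge2$ and $\G$ of finite index in $\G_1=\SL_2(\Z)$. The
answer consists of a sum over cusps and a sum over $\G_1$-conjugacy classes $X$ of
integral matrices, with weights $\e(X)$ that depend on neither $\G$ nor~$k$. The
purpose of this paper is to give a short proof of that theorem and of its explicit
versions for $\G_0(N)$.

Such formulas go back to Eichler \cite{E} and Selberg \cite{Se}. They were made
explicit for $\G_0(N)$ by Hijikata~\cite{H} and Oesterl\'e~\cite{O}, and for
Atkin--Lehner operators by Skoruppa and Zagier~\cite{SZ}. The simplest proof we
know of in the literature starts from an idea of Zagier~\cite{Z} and has three
stages. Popa and Zagier~\cite{PZ} exhibit a linear combination of matrices whose
coefficients add up to $\e(X)$ on each class~$X$, and prove that it satisfies two
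systems of relations in the semigroup ring, which make it act as a Hecke operator
on period polynomials. In~\cite{P1} the resulting formula is transferred to
subgroups, under a hypothesis on the double coset. In~\cite{P2} the trace on
Eisenstein series is computed and subtracted. The later cohomological construction
in~\cite{P3} still relies on~\cite{PZ} to identify the weights.

We replace the first stage by the following identity. Let $S$ and $U$ be the usual
generators of $\G_1/\{\pm1\}$, of orders $2$ and $3$, let $\rho$ be the fixed point
of $U$ in the upper half-plane, and put $f(M)=\frac12\sgn\re(M\rho)$. Then
\begin{equation}\label{key}
\sum_{M\in X}\Big(\frac16+\frac{f(M)+f(SMS^{-1})}2
-\frac{f(M)+f(UMU^{-1})+f(U^2MU^{-2})}3\Big)=\e(X).
\end{equation}
The left side does not change if finitely many values of $f$ are altered. This
allows us to replace $M\rho$ by a fixed point of $M$, after which the sum can be
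read off. The summand does not have to be guessed: it is the diagonal coefficient
of the Hecke operator on the edges of the Farey tessellation, minus the one on its
triangles. Since all finite index subgroups act on this tessellation, they are
treated at once, and the hypothesis of~\cite{P1} is not needed. Finally, the sum
over cusps turns out to be a mean value of the class function which appears in the
other terms, so it can be computed for $\G_0(N)$ without listing the cusps.

The only substantial result we quote is the Eichler--Shimura isomorphism for cusp
forms, which the earlier proof uses as well. No novelty is claimed for the trace
formulas themselves. The plan of finding one finitely supported function with class
sums $\e(X)$ and applying it to an induced module is that of \cite{Z,PZ,P1}, and
the way hyperbolic classes combine with the cusps is taken from~\cite{P2}. The
description of modular symbols by Farey edges is Manin's~\cite{Ma}, and pairing
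these edges with the arcs dual to them is a device used by Merel~\cite{Me}. In
spirit, our argument is a combinatorial case of the Lefschetz principle behind the
topological trace formula~\cite{GM}.

Section~\ref{s2} contains the statements. The general formula is proved in
Section~\ref{s3}, and it is specialized to $\G_0(N)$ in Section~\ref{s4}.

\section{Statement of results}\label{s2}

Let $\M_n$ be the set of integral $2\times2$ matrices of determinant $n$, and
$\M=\bigcup_{n\ge1}\M_n$. A bar over a set of matrices denotes its image modulo
$\pm1$, and $G=\ov\G_1$. We fix an integer $k=w+2\ge2$, a subgroup $\G\subset\G_1$
of finite index containing $-1$, and a character $\chi$ of $\G$ of finite order
with $\chi(-1)=(-1)^k$. Let $\Sg\subset\M$ be a finite union of double cosets
of~$\G$, and let $\wc:\G\cup\Sg\to\C$ satisfy
\[
\wc|_\G=\chi^{-1},\qquad
\wc(\g\sg\g')=\wc(\g)\wc(\sg)\wc(\g')\quad(\g,\g'\in\G,\ \sg\in\Sg).
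\]
With $f|_k\sm abcd(z)=(cz+d)^{-k}f\big(\frac{az+b}{cz+d}\big)$, the space
$S_k(\G,\chi)$ consists of the cusp forms such that $f|_k\g=\chi(\g)f$ for
$\g\in\G$. It carries the operator
\[
f|[\Sg]=\sum_{\sg\in\G\backslash\Sg}(\det\sg)^{k-1}\,\wc(\sg)\,f|_k\sg .
\]
The same definitions with the factor $(c\bar z+d)^{-k}$ give the space
$S_k^c(\G,\chi)$ of antiholomorphic cusp forms, and the action of $[\Sg]$ on it.

\subsection{The general trace formula}
Let $X\subset\ov\M$ be a $G$-conjugacy class, with representative $M_X\in\M$ and
discriminant $\DD(X)=(\tr M_X)^2-4\det M_X$. Its weight is
\[
\e(X)=\begin{cases}
1/6&\text{if $X$ is scalar,}\\
-1/|\stab_GM_X|&\text{if $X$ is elliptic, that is, $\DD(X)<0$,}\\
1&\text{if $X$ is split hyperbolic, that is, $\DD(X)$ is a positive square,}\\
0&\text{otherwise.}
\end{cases}
\]
Define polynomials $p_j$ by $\sum_{j\ge0}p_j(t,n)x^j=(1-tx+nx^2)^{-1}$, and for
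$M\in\M$ put
\[
\cc(M)=\sum_{\substack{A\in\G\backslash\G_1\\ AMA^{-1}\in\Sg}}\wc(AMA^{-1}),
\qquad \theta(M)=p_w(\tr M,\det M)\,\cc(M).
\]
Both functions are invariant under $\G_1$-conjugation, and $\theta(-M)=\theta(M)$.

Let $C(\G)$ be a set of representatives for $\G\backslash\PP^1(\Q)$. Write each
$\ca\in C(\G)$ as $A_\ca\infty$ with $A_\ca\in\G_1$. Its stabilizer in $\G$ is
$\G_\ca=\pm\langle\g_\ca\rangle$, where $\g_\ca=A_\ca\sm1{\om_\ca}01A_\ca^{-1}$ and
$\om_\ca\ge1$. Let $C(\G,\chi)$ consist of the $\ca$ with $\chi(\g_\ca)=1$. For
integers $a,d>0$, let $\Sg_\ca(a,d)$ be the set of $\sg\in\Sg$ of the form
$\pm A_\ca\sm a*0dA_\ca^{-1}$, denote the sign by $\sgn(\sg)$, and put
\[
\Phi(a,d)=\frac1{\gcd(a,d)}\sum_{\ca\in C(\G,\chi)}\
\sum_{\sg\in\G_\ca\backslash\Sg_\ca(a,d)/\G_\ca}\sgn(\sg)^k\,\wc(\sg).
\]
Lastly, let $\delta_\Sg=\sum_{\sg\in\G\backslash\Sg}\wc(\sg)$ if $k=2$ and $\chi$
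is the trivial character $\one$, and $\delta_\Sg=0$ otherwise.

\begin{thm}\label{T1}
The trace of $[\Sg]$ on $S_k(\G,\chi)\oplus S_k^c(\G,\chi)$ equals
\begin{equation}\label{TF}
\sum_{X,\ \DD(X)\le0}\theta(M_X)\,\e(X)
-\sum_{a,d>0}\min(a,d)^{k-1}\Phi(a,d)+2\delta_\Sg .
\end{equation}
If $\G$, $\Sg$ and $\wc$ are preserved by conjugation by some $\eta\in\GL_2(\R)$
with $\eta^2=1$ and $\det\eta=-1$, then $\tr([\Sg],S_k(\G,\chi))$ is one half
of~\eqref{TF}.
\end{thm}

\begin{remark*}
The second assertion is \cite[Theorem 2]{P2}, where it is assumed in addition that
$|\G\backslash\Sg|=|\G_1\backslash\G_1\Sg|$. Our normalizations lose nothing. A
double coset in the commensurator of $\G$ can be rescaled to lie in $\M$, as is done
there. If $-1\notin\G$, the additional assumption forces $\Sg\cap-\Sg=\emptyset$.
One may then pass to $\pm\G$ and $\pm\Sg$, with $\wc(-\sg)=(-1)^k\wc(\sg)$, and this
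changes neither the operator nor any term of the formula in~\cite{P2}.
\end{remark*}

\subsection{Formulas in terms of class numbers}
Let $\G=\G_0(N)$, whose index in $\G_1$ is $\vp_1(N)=|\PP^1(\Z/N\Z)|$. Let $\chi$ be
a Dirichlet character modulo $N$, zero on nonunits, with conductor $c(\chi)$ and
$\chi(-1)=(-1)^k$. The Hecke operator $T_n$ on $S_k(N,\chi)$ is $[\DD_n]$, where
\[
\DD_n=\big\{\sm abcd\in\M_n:\ N\mid c,\ (a,N)=1\big\},\qquad \wc\sm abcd=\chi(a).
\]
The usual upper triangular representatives show that $|\G\backslash\DD_n|$ equals
$\sg_{1,N}(n)=\sum_{a\mid n,\,(a,N)=1}n/a$. For $u\mid N$ and $u^2\mid t^2-4n$
put\footnote{The congruence depends only on $\alpha$ modulo $N$, because it implies
$u^2\mid(2\alpha-t)^2$, hence $u\mid2\alpha-t$.}
\[
B_{N,\chi}(u,t,n)=\frac{\vp_1(N)}{\vp_1(N/u)}
\sum_{\substack{\alpha\bmod N\\ Nu\,\mid\,\alpha^2-t\alpha+n}}\!\!\chi(\alpha),\qquad
C_{N,\chi}(u,t,n)=\sum_{e\mid u}\mu(e)B_{N,\chi}(u/e,t,n).
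\]
For $D>0$, let $H(D)$ be the number of $G$-classes of positive definite integral
binary quadratic forms of discriminant $-D$, each weighted by the inverse of the
order of its stabilizer, and let $H(0)=-1/12$. Terms in which the argument of $H$ is
not an integer are omitted. The next two results are \cite[Theorems 3 and 4]{P2}.

\begin{thm}\label{T2}
For all $N,n\ge1$ and $k\ge2$,
\[\begin{split}
\tr(T_n,S_k(N,\chi))=&-\frac12\sum_{t^2\le4n}p_w(t,n)\sum_{u\mid N}
H\Big(\frac{4n-t^2}{u^2}\Big)C_{N,\chi}(u,t,n)\\
&-\frac12\sum_{ad=n}\min(a,d)^{k-1}\Phi_{N,\chi}(a,d)
+\delta_{k,2}\delta_{\chi,\one}\,\sg_{1,N}(n).
\end{split}\]
Here, with $\vp$ Euler's function and $\alpha_{r,s}$ any integer congruent to $a$
modulo $r$ and to $d$ modulo~$s$,
\[
\Phi_{N,\chi}(a,d)=\sum_{\substack{rs=N\\ (r,s)\,\mid\,(N/c(\chi),\,a-d)}}
\vp((r,s))\,\chi(\alpha_{r,s}).
\]
\end{thm}

\begin{thm}\label{T3}
Let $N=\ell\ell'$ with $(\ell,\ell')=1$, let $k\ge2$ be even, and let $W_\ell$ be
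the Atkin--Lehner involution of $S_k(N)=S_k(N,\one)$. For all $n\ge1$,
\[\begin{split}
\tr(T_n\circ W_\ell,S_k(N))=&-\frac12\sum_{\substack{t^2\le4\ell n\\ \ell\mid t}}
\frac{p_w(t,\ell n)}{\ell^{w/2}}\sum_{\substack{u\mid\ell\\ u'\mid\ell'}}
\mu(u)H\Big(\frac{4\ell n-t^2}{(uu')^2}\Big)C_{\ell',\one}(u',t,\ell n)\\
&-\frac{\vp(\ell)}{2\ell}\sum_{\substack{ad=\ell n\\ \ell\mid a+d}}
\frac{\min(a,d)^{k-1}}{\ell^{w/2}}\Phi_{\ell',\one}(a,d)+\delta_{k,2}\,\sg_{1,N}(n).
\end{split}\]
\end{thm}

The trace on $S_k(\G_1(N))$ is obtained by summing Theorem~\ref{T2} over $\chi$, as
in~\cite{P2}.

\section{Proof of the general trace formula}\label{s3}

\subsection{Sums over conjugacy classes}\label{s3.1}
Let $\HH$ be the upper half-plane. In $G$ we put
\[
S=\sm0{-1}10,\qquad U=\sm1{-1}10,\qquad T=US=\sm1101 .
\]
The element $U$ fixes $\rho=e^{\pi i/3}$ and rotates the ideal triangle $\tau$ with
vertices $\infty,0,1$. The $G$-translates of $\tau$ form the Farey tessellation,
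which is locally finite in $\HH$.

We use two functions on $\HH\cup\PP^1(\R)$. The first is $h(z)=\frac12\sgn\re z$,
with $h(\infty)=0$. The second, $1_\tau$, equals $1$ inside $\tau$, $\frac12$ at the
points of $\HH$ on its sides, and $0$ elsewhere. The real parts of $z$, $Uz=1-1/z$
and $U^2z=1/(1-z)$ are positive on $\tau$, and each changes sign across one side
of~$\tau$. Hence, on all of $\HH\cup\PP^1(\R)$,
\begin{equation}\label{h}
h(z)+h(Sz)=0,\qquad h(z)+h(Uz)+h(U^2z)=\tfrac12+1_\tau(z).
\end{equation}
As the stabilizer of $\tau$ in $G$ has order $3$, we also have
\begin{equation}\label{tile}
\sum_{g\in G}1_\tau(gz)=3\qquad(z\in\HH).
\end{equation}

For $m\in\GL_2^+(\Q)$ define
\[
\kappa_1(m)=\tfrac12\big(h(m\rho)-h(mS\rho)\big),\qquad
\kappa_2(m)=\tfrac13\,1_\tau(m\rho).
\]
If $g\in G$ and $\kappa_i(gm)\ne0$, then the closed triangle $g^{-1}\tau$ meets the
geodesic segment from $m\rho$ to $mS\rho$. For given $m$ this leaves finitely
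many~$g$. Since $\G_1\backslash\M_n$ is finite, \emph{$\kappa_1$ and $\kappa_2$ have
finite support on each $\M_n$.} The following proposition is identity~\eqref{key}.

\begin{prop}\label{class}
For every $G$-conjugacy class $X\subset\ov\M$ we have
$\sum_{M\in X}(\kappa_1-\kappa_2)(M)=\e(X)$.
\end{prop}

\begin{proof}
For a function $f$ on $X$, write $f^g(M)=f(gMg^{-1})$ and
\[
Lf=\tfrac16+\tfrac12\big(f+f^S\big)-\tfrac13\big(f+f^U+f^{U^2}\big).
\]
``Almost all'' will mean all but finitely many. A finitely supported function has the
same sum as each of its conjugates. Therefore, if $Lf$ has finite support and $f'=f$
at almost all points, then $Lf'$ has finite support and $\sum_XLf'=\sum_XLf$.

From now on $f(M)=h(M\rho)$. By \eqref{h} and $U\rho=\rho$, we have
$f+f^S=2\kappa_1$ and $Lf=\kappa_1-\kappa_2$. If $X$ is scalar, it has one element
and $Lf=\frac16$, as required.

Suppose $X$ is not scalar. For elliptic $M\in X$ let $z_M$ be the fixed point
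in~$\HH$. For other $M\in X$ let $z_M\in\PP^1(\R)$ be the eigenline for the
eigenvalue of largest absolute value. In both cases $z_{gMg^{-1}}=gz_M$. So the
function $f_0(M)=h(z_M)$ satisfies $Lf_0(M)=-\frac131_\tau(z_M)$ by~\eqref{h}, and
\eqref{tile} gives
\begin{equation}\label{f0}
\sum_XLf_0=\begin{cases}-1/|\stab_GM_X|&\text{if $X$ is elliptic,}\\
0&\text{otherwise.}\end{cases}
\end{equation}

To compare $f$ with $f_0$, represent the elements of $X$ by matrices $M=\sm abcd$
with a common trace $t\ge0$ and determinant~$n$. If $c\ne0$, then
\[
M\rho=\frac1c\Big(a-\frac n{c\rho+d}\Big),\qquad z_M=\frac1c\,(a-\lambda),
\]
where $\lambda$ is a root of $x^2-tx+n$. Since $|c\rho+d|\ge1$, both real parts have
the sign of $a/c$ once $|a|$ exceeds a bound depending only on~$X$. Each value of
$a$ determines $d=t-a$ and $bc=ad-n$, so it occurs for only finitely many $M$ with
$bc\ne0$. Thus
\begin{equation}\label{ae}
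f(M)=f_0(M)\quad\text{for almost all $M\in X$ with $bc\ne0$.}
\end{equation}
If $X$ is not split hyperbolic, it contains only finitely many $M$ with $bc=0$: such
an $M$ has $a=d=t/2$, and its remaining entry is determined up to sign by the
conjugacy invariant $\gcd(b,c,a-d)$. In this case \eqref{f0} and \eqref{ae} finish
the proof.

Let $X$ be split hyperbolic, with eigenvalues $\lambda_1>\lambda_2>0$. The points
$z_M$ are rational, so the $M\in X$ with $z_M=\infty$ form one orbit under
conjugation by $\langle T\rangle$:
\[
M_j=T^{-j}M_0T^j=\begin{pmatrix}\lambda_1&b_0+j(\lambda_1-\lambda_2)\\
0&\lambda_2\end{pmatrix},\qquad j\in\Z .
\]
Let $r$ be equal to $f$ on the $M_j$ and to $0$ on the rest of $X$. We claim that
\[
f=f_0+r-r^S\quad\text{at almost all $M\in X$.}
\]
For $bc\ne0$ this is \eqref{ae}. Let $c=0$ and $b\ne0$, so that $r^S(M)=0$. If $a>d$,
then $z_M=\infty$, $f_0(M)=0$ and $r(M)=f(M)$. If $a<d$, then $r(M)=0$, and the real
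parts of $M\rho=(a\rho+b)/d$ and $z_M=b/(d-a)$ have the same sign for $|b|>a$. The
case $b=0$ follows by conjugating by $S$, which reverses the sign of both sides at
almost all points. This proves the claim.

It follows that $\sum_XLf=\sum_XL(f_0+r-r^S)$. Now $Lf_0=0$, and
$S\langle U\rangle=T^{-1}\langle U\rangle$, so
\[
L(f_0+r-r^S)=\frac13\sum_{i=0}^2\big(r^{SU^i}-r^{U^i}\big)
=\frac13\sum_{i=0}^2q^{U^i},\qquad\text{where }q=r^{T^{-1}}-r.
\]
The function $q$ is supported on the $M_j$, and $q(M_j)=f(M_{j+1})-f(M_j)$. Since
$f(M_j)=\pm\frac12$ when $\pm j$ is large, $q$ has finite support and its sum
telescopes to $1=\e(X)$.
\end{proof}

\subsection{The trace on modular symbols}\label{s3.2}
Let $V$ be the space of homogeneous polynomials $v(x,y)$ of degree $w$ over $\C$, and
put $v|\sg=\wc(\sg)\,v(ax+by,cx+dy)$ for $\sg=\sm abcd\in\G\cup\Sg$. Then $-1$ acts
trivially, and
\[
\tr(\sg,V)=\wc(\sg)\,p_w(\tr\sg,\det\sg).
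\]
The $\G$-module $V$ is irreducible, since $\ker\chi$ is Zariski dense in $\SL_2$.
Hence its invariants $V^\G$ and coinvariants $V_\G$ vanish, unless $k=2$ and
$\chi=\one$, when $V=\C$ is the trivial module. In particular $[\Sg]$ has trace
$\delta_\Sg$ on $V^\G$.

A function $\phi$ from a left $\G$-set to $V$ is called \emph{invariant} if
$\phi(\g\xi)|\g=\phi(\xi)$ for all $\g\in\G$. When $\GL_2^+(\Q)$ acts on the set,
$[\Sg]$ acts on invariant functions by
\[
(\phi|[\Sg])(\xi)=\sum_{\sg\in\G\backslash\Sg}\phi(\sg\xi)|\sg .
\]
Let $\B$ be the space of invariant functions on $\PP^1(\Q)$. Let $\Symb$ be the space
of modular symbols, namely of invariant functions on $\PP^1(\Q)^2$ with
$\phi(\alpha,\beta)+\phi(\beta,\beta')=\phi(\alpha,\beta')$. The map
$\partial:\B\to\Symb$, $\partial\psi(\alpha,\beta)=\psi(\beta)-\psi(\alpha)$,
commutes with $[\Sg]$ and has kernel $V^\G$.

\begin{ES}[Eichler--Shimura]
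Sending $(f_1,f_2)$ to the modular symbol
\[
(\alpha,\beta)\longmapsto\int_\alpha^\beta f_1(z)(x-zy)^w\,dz
+\int_\alpha^\beta f_2(z)(x-\bar zy)^w\,d\bar z
\]
gives an isomorphism $S_k(\G,\chi)\oplus S_k^c(\G,\chi)\simeq\Symb/\partial\B$.
\end{ES}

This is \cite[Theorem 8.4]{Sh} for the group $\ker\chi$, after complexifying and
taking $\chi$-components.\footnote{The target in \cite{Sh} is parabolic cohomology,
and $\Symb/\partial\B\simeq H^1_P(\G,V)$ as follows. Write a symbol as
$\partial\psi$, with $\psi$ not necessarily invariant. Then
$c(\g)=\psi(\g\alpha)|\g-\psi(\alpha)$ is a cocycle independent of~$\alpha$. It is a
coboundary on the stabilizer of each cusp, and it is a coboundary on $\G$ exactly
when $\psi$ can be chosen invariant. Conversely, given a parabolic cocycle $c$, the
same equation can be solved for $\psi$ on each $\G$-orbit of cusps.}
The map commutes with $[\Sg]$, by the substitution $z\mapsto\sg z$ in the integrals.
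Consequently
\begin{equation}\label{es}
\tr([\Sg],S_k(\G,\chi)\oplus S_k^c(\G,\chi))
=\tr([\Sg],\Symb)-\tr([\Sg],\B)+\delta_\Sg .
\end{equation}
The next proposition plays the role of the main theorem of \cite{P1}.

\begin{prop}\label{symb}
We have $\tr([\Sg],\Symb)=\sum_X\theta(M_X)\,\e(X)+\delta_\Sg$, where $X$ runs over
all $G$-conjugacy classes in $\ov\M$.
\end{prop}

\begin{proof}
Let $W$ be the finite dimensional space of invariant functions $G\to V$. The
cochains on Farey edges and on Farey triangles are its subspaces
\[
W_1=\{F:\ F(gS)=-F(g)\},\qquad W_2=\{F:\ F(gU)=F(g)\},
\]
and the coboundary $\D:W_1\to W_2$ is $\D F(m)=F(m)+F(mU)+F(mU^2)$. We let $[\Sg]$
act on this complex and compare traces.

\smallskip\noindent\emph{The action.}
For $F\in W$ and $i=1,2$, the finite sum
\[
E_iF(m)=\sum_{g\in G}\kappa_i(m^{-1}g)F(g)
\]
is an invariant function of $m\in\GL_2^+(\Q)$. Let $K_iF\in W$ be the restriction of
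$(E_iF)|[\Sg]$ to~$G$. Since $\kappa_1(Sm)=-\kappa_1(m)$ and
$\kappa_2(Um)=\kappa_2(m)$, the operator $K_i$ maps $W$ into $W_i$, so it has the
same trace on both spaces. For $F\in W_1$, identity \eqref{h} gives
\begin{equation}\label{stokes}
\begin{split}
\D E_1F(m)&=\frac12\sum_{g\in G}\big(1_\tau(m^{-1}g\rho)-1_\tau(m^{-1}gS\rho)\big)F(g)\\
&=\sum_{g\in G}1_\tau(m^{-1}g\rho)F(g)=E_2\D F(m).
\end{split}
\end{equation}
Hence $\D K_1=K_2\D$ on $W_1$, and
\begin{equation}\label{hopf}
\tr(K_1,W_1\cap\ker\D)=\tr(K_1-K_2,W)+\tr(K_2,W_2/\D W_1).
\end{equation}

\smallskip\noindent\emph{The kernel.}
A modular symbol $\phi$ gives an element $F(g)=\phi(g\infty,g0)$ of $W_1\cap\ker\D$.
This element determines $\phi$, because any two cusps are joined by a chain of Farey
edges. Conversely, given $F\in W_1\cap\ker\D$, put $\phi(m\infty,m0)=E_1F(m)$ and
$\phi(\alpha,\alpha)=0$. This is well defined, as $h$ is invariant under positive
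dilations. The function $\phi$ is invariant and antisymmetric, and by \eqref{stokes}
it sums to zero around each triple $(m\infty,m0,m1)$. Any three distinct cusps,
suitably ordered, form such a triple, so $\phi\in\Symb$. The segment from $\rho$ to
$S\rho$ meets no Farey edge but the imaginary axis, so $\kappa_1$ vanishes on $G$
except for $\kappa_1(1)=\frac12$ and $\kappa_1(S)=-\frac12$. Thus
$\phi(g\infty,g0)=F(g)$ for $g\in G$. We have identified $W_1\cap\ker\D$ with
$\Symb$, and $K_1$ corresponds to $[\Sg]$ by its definition.

\smallskip\noindent\emph{The trace on $W$.}
Let $A,A'$ run over representatives for $\ov\G\backslash G$. An element of $W$ is
freely determined by its values $F(A)$. Writing $g=\g^{-1}A'$ in the definition of
$E_i$, and absorbing $\g\in\ov\G$ into $\sg$, we find
\begin{equation}\label{unfold}
K_iF(A)=\sum_{A'}\sum_{\sg\in\ov\Sg}\kappa_i(A^{-1}\sg^{-1}A')\,F(A')|\sg .
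\end{equation}
Taking the diagonal blocks and setting $M=A^{-1}\sg A$ gives
\[
\tr(K_1-K_2,W)=\sum_{M\in\ov\M}(\kappa_1-\kappa_2)(M^{-1})\,\theta(M)
=\sum_X\theta(M_X)\,\e(X).
\]
The last step is Proposition~\ref{class}: the $\kappa_i$ are invariant under scaling,
and the involution $M\mapsto(\det M)M^{-1}$ permutes the classes $X$ and
preserves~$\e$.

\smallskip\noindent\emph{The cokernel.}
Let $G$ act on $W$ by right translation. Then $W_1=(1-S)W$, and $\D=1+U+U^2$ maps $W$
onto $W_2$ with kernel $(1-U)W$. So $W_2/\D W_1$ is isomorphic to the space of
coinvariants $W_G$, and $W_G\simeq V_\G$ because $W$ is induced from~$V$. The cokernel
therefore vanishes unless $k=2$ and $\chi=\one$. In that case $I(F)=\sum_AF(A)$
identifies it with $\C$, and \eqref{unfold} and \eqref{tile} give
\[
I(K_2F)=\sum_{A'}F(A')\sum_{\sg\in\Sg/\G}\wc(\sg)\sum_{g\in G}\kappa_2(g^{-1}\sg^{-1}A')
=I(F)\sum_{\sg\in\Sg/\G}\wc(\sg).
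\]
The last sum is $\delta_\Sg$. Indeed $\wc$ is now constant on each $\G\sg\G$, and this
double coset has as many left as right cosets, since the conjugate groups
$\G\cap\sg\G\sg^{-1}$ and $\sg^{-1}\G\sg\cap\G$ have equal covolume. Thus the last term
of \eqref{hopf} is $\delta_\Sg$ in all cases, and the proposition follows.
\end{proof}

\subsection{The contribution of the cusps}\label{s3.3}

\begin{lemma}\label{cusp}
The function $b\mapsto\cc\sm ab0d$ on $\Z$ is periodic, with mean value $\Phi(a,d)$.
Moreover
\[
\tr([\Sg],\B)=\sum_{a,d>0}d^{k-1}\Phi(a,d).
\]
\end{lemma}

\begin{proof}
For $\ca\in C(\G)$ put $\sg_b=A_\ca\sm ab0dA_\ca^{-1}$. Let $c_\ca(b)=\wc(\sg_b)$ if
$\sg_b\in\Sg$, and $c_\ca(b)=0$ otherwise. We have
\[
\g_\ca\sg_b=\sg_{b+\om_\ca d},\qquad \sg_b\g_\ca=\sg_{b+\om_\ca a},
\]
and both shifts multiply $c_\ca$ by the root of unity $\chi(\g_\ca)^{-1}$. So $c_\ca$ is
periodic, and its mean value $\mu_\ca(a,d)$ is zero unless $\ca\in C(\G,\chi)$, in which
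case $\om_\ca\gcd(a,d)$ is a period. The $\sg_b\in\Sg$ with $b$ modulo
$\om_\ca\gcd(a,d)$ represent $\G_\ca\backslash\Sg_\ca(a,d)/\G_\ca$, whence
\[
\Phi(a,d)=\sum_{\ca\in C(\G)}\om_\ca\,\mu_\ca(a,d).
\]
The matrices $A_\ca T^j$ with $0\le j<\om_\ca$ represent $\G\backslash\G_1$, so
$\cc\sm ab0d=\sum_\ca\sum_jc_\ca(b+j(d-a))$. This proves the first assertion.

Evaluation at the cusps gives $\B\simeq\bigoplus_{\ca\in C(\G)}V^{\G_\ca}$. The space
$V^{\G_\ca}$ is spanned by $y^w\circ A_\ca^{-1}$ if $\ca\in C(\G,\chi)$, and is zero
otherwise. The diagonal entry of $[\Sg]$ at $\ca$ comes from the cosets $\G\sg$ with
$\sg\ca\in\G\ca$. These are represented by the $\sg_b\in\Sg$ with $a,d>0$ and $b$ modulo
$\om_\ca d$, and $\sg_b$ multiplies $y^w\circ A_\ca^{-1}$ by $d^wc_\ca(b)$. The entry is
therefore $\sum_{a,d}d^{w+1}\om_\ca\mu_\ca(a,d)$, and we sum over~$\ca$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
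Consider the split hyperbolic classes with eigenvalues $0<a<d$. Moving the eigenline
for $a$ to $\infty$ conjugates a representative to some $\sm ab0d$, uniquely up to
conjugation by powers of~$T$. These classes thus correspond to the residues $b$ modulo
$d-a$, and by Lemma~\ref{cusp} the sum of $\cc$ over them is $(d-a)\Phi(a,d)$. Since
$p_w(a+d,ad)=(d^{k-1}-a^{k-1})/(d-a)$, we obtain
\[\begin{split}
\sum_{X,\ \DD(X)>0}\theta(M_X)\,\e(X)-\tr([\Sg],\B)
&=\sum_{0<a<d}(d^{k-1}-a^{k-1})\Phi(a,d)-\sum_{a,d>0}d^{k-1}\Phi(a,d)\\
&=-\sum_{a,d>0}\min(a,d)^{k-1}\Phi(a,d).
\end{split}\]
Together with \eqref{es} and Proposition~\ref{symb}, this gives \eqref{TF}. Finally, if
$\eta=\sm**cd$ is as in the theorem, then $f(z)\mapsto(c\bar z+d)^{-k}f(\eta\bar z)$ is
an isomorphism $S_k(\G,\chi)\to S_k^c(\G,\chi)$. It commutes with $[\Sg]$, because it
turns the action of $\sg$ into that of $\eta\sg\eta^{-1}$.
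\end{proof}

\section{The explicit formulas for \texorpdfstring{$\G_0(N)$}{Gamma0(N)}}\label{s4}

Let $\G=\G_0(N)$. In both cases below, Theorem~\ref{T1} applies with $\eta=\sm{-1}001$,
and it remains to compute $\cc$ and its mean value~$\Phi$. For $M=\sm abcd$ we write
$G_M=\gcd(b,c,a-d)$. We use the following fact, which is clear from the Smith normal form.
\begin{itemize}
\item[$(*)$] An integral matrix which is nonzero modulo every prime factor of $q$
annihilates exactly one point of $\PP^1(\Z/q\Z)$ if $q$ divides its determinant, and
none otherwise.
\end{itemize}

\subsection{Hecke operators with Nebentypus}
Let $\Sg=\DD_n$. The map $A\mapsto v=A^{-1}\binom10$ identifies $\G\backslash\G_1$ with
$\PP^1(\Z/N\Z)$, and $AMA^{-1}\equiv\sm\alpha*0*\pmod N$ if and only if
$Mv\equiv\alpha v$. So for $M\in\M_n$ the function $\cc(M)$ equals
\begin{equation}\label{eig}
\cc_{N,\chi}(M)=\sum_{\alpha\bmod N}\chi(\alpha)\,
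\#\{v\in\PP^1(\Z/N\Z):\ Mv\equiv\alpha v\}.
\end{equation}

\begin{lemma}[Oesterl\'e \cite{O}]\label{oes}
If $M\in\M_n$ has trace $t$ and $u=(G_M,N)$, then $\cc_{N,\chi}(M)=B_{N,\chi}(u,t,n)$.
\end{lemma}

\begin{proof}
Let $a$ be the upper left entry of $M$ and $q=N/u$. Then $M=a+uM'$, where $M'$ is
integral and is not scalar modulo any prime factor of~$q$. The congruence
$Mv\equiv\alpha v\pmod N$ holds if and only if $\beta=(\alpha-a)/u$ is an integer and
$(M'-\beta)v\equiv0\pmod q$. By $(*)$, it has $\vp_1(N)/\vp_1(q)$ solutions $v$ if
$\beta\in\Z$ and $\det(M'-\beta)\in q\Z$, and none otherwise. The second of these
conditions implies the first, as it makes $\beta$ a rational root of a monic integral
polynomial. Since $u^2\det(M'-\beta)=\alpha^2-t\alpha+n$, it says that
$Nu\mid\alpha^2-t\alpha+n$.
\end{proof}

\begin{lemma}\label{mean}
The mean value of $b\mapsto\cc_{N,\chi}\sm ab0d$ is $\Phi_{N,\chi}(a,d)$.
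\end{lemma}

\begin{proof}
Sort the points $v=(x:y)$ in \eqref{eig} according to $r=(y,N)$, and put $s=N/r$ and
$g=(r,s)$. The number of points with given $r$ is $s\vp(r)\vp(s)/\vp(N)=s\vp(g)/g$. For
each of them, $Mv\equiv\alpha v$ means
\[
\alpha\equiv d\pmod s,\qquad by\equiv(\alpha-a)x\pmod N.
\]
The second congruence holds for a proportion $1/s$ of all $b$ if $\alpha\equiv a\pmod r$,
and for no $b$ otherwise. The mean value is therefore
\[
\sum_{rs=N}\frac{\vp(g)}g
\sum_{\substack{\alpha\bmod N\\ \alpha\equiv a\ (r),\ \alpha\equiv d\ (s)}}\chi(\alpha).
\]
The inner sum is empty unless $g\mid a-d$, when it runs over the $g$ lifts of
$\alpha_{r,s}$ modulo $N/g$. As $N/g$ and $N$ have the same prime factors, it then equals
$g\chi(\alpha_{r,s})$ if $c(\chi)\mid N/g$, and $0$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
An elliptic element of $\ov\M_n$ has a unique lift $M=\sm abcd$ with $c>0$. Attach to it
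the trace $t$ and the positive definite form $cx^2+(d-a)xy-by^2$, which has discriminant
$t^2-4n$ and content~$G_M$. This is a $G$-equivariant bijection onto the set of all such
pairs. Hence, for any function $F(u,t)$ which is even in $t$,
\begin{equation}\label{cn}
\sum_{\substack{X\subset\ov\M_n\\ \DD(X)\le0}}\e(X)\sum_{u\mid(G_{M_X},N)}F(u,\tr M_X)
=-\sum_{t^2\le4n}\sum_{u\mid N}H\Big(\frac{4n-t^2}{u^2}\Big)F(u,t).
\end{equation}
The scalar class, if present, accounts for the two terms $t=\pm2\sqrt n$, since
$\frac16=-2H(0)$. By Lemma~\ref{oes} and M\"obius inversion,
$\cc_{N,\chi}(M)=\sum_{u\mid(G_M,N)}C_{N,\chi}(u,t,n)$. So the first sum in \eqref{TF} is
\eqref{cn} with $F(u,t)=p_w(t,n)C_{N,\chi}(u,t,n)$. The second is given by
Lemmas~\ref{cusp} and~\ref{mean}.
\end{proof}

\subsection{Atkin--Lehner operators}
Let $\chi=\one$, and choose $w_\ell=\sm{\ell x}y{Nz}{\ell x'}$ of determinant $\ell$, with
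$x,x',y,z\in\Z$. This matrix normalizes $\G$, and $W_\ell f=\ell^{k/2}f|_kw_\ell$. Thus
$T_n\circ W_\ell$ has the same trace as $\ell^{-w/2}[\Sg]$, where $\Sg=\DD_nw_\ell$ and
$\wc=1$. Note that $|\G\backslash\Sg|=\sg_{1,N}(n)$.

\begin{lemma}\label{al}
For $M\in\M_{\ell n}$ we have $\cc(M)=\cc_{\ell',\one}(M)$ if $\ell\mid\tr M$ and
$(G_M,\ell)=1$, and $\cc(M)=0$ otherwise.
\end{lemma}

\begin{proof}
We follow \cite[\S4.2]{P2}. The set $\Sg$ consists of the $\sg\in\M_{\ell n}$ with
\[
\sg\equiv\sm0{\text{unit}}00\pmod\ell,\qquad \sg\equiv\sm{\text{unit}}*0*\pmod{\ell'}.
\]
Indeed, $w_\ell$ satisfies these congruences because $\ell xx'-\ell'yz=1$, and left
multiplication by $\DD_n$ preserves them. Conversely, if $\sg=\sm abcd$ satisfies them, then
\[
\sg w_\ell^{-1}=\begin{pmatrix}ax'-b\ell'z&bx-ay/\ell\\ cx'-d\ell'z&dx-cy/\ell\end{pmatrix}
\in\DD_n .
\]
By the Chinese remainder theorem, $\cc(M)$ is $\cc_{\ell',\one}(M)$ times the number of
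$A\in\G_0(\ell)\backslash\G_1$ for which $AMA^{-1}$ satisfies the congruence modulo~$\ell$.
That congruence forces $\ell\mid\tr M$ and $(G_M,\ell)=1$. Under these two conditions it is
equivalent to $MA^{-1}\binom10\equiv0\pmod\ell$, which by $(*)$ holds for exactly one coset.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
By Lemmas~\ref{al} and~\ref{oes}, $\cc(M)$ vanishes unless $\ell$ divides $t=\tr M$, and then
\[
\cc(M)=\sum_{u\mid(G_M,\ell)}\ \sum_{u'\mid(G_M,\ell')}\mu(u)\,C_{\ell',\one}(u',t,\ell n).
\]
So \eqref{cn}, with $\ell n$ in place of $n$, evaluates the first sum in~\eqref{TF}. For the
second, let $M=\sm ab0d$ with $ad=\ell n$ and $\ell\mid a+d$. Every prime factor of $\ell$
divides both $a$ and $d$, so $(G_M,\ell)=1$ if and only if $(b,\ell)=1$. On the other hand,
$\cc_{\ell',\one}(M)$ depends only on $b$ modulo~$\ell'$. Lemmas~\ref{cusp} and~\ref{mean}
now give $\Phi(a,d)=\frac{\vp(\ell)}\ell\Phi_{\ell',\one}(a,d)$, which completes the proof.
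\end{proof}

\end{document}
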